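# Exact local correlations of all orders for excited states of the 1D Bose–Fermi mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all $K$-body local correlations of the integrable mixture of bosons and spinless fermions with contact repulsion, a model that contains the Lieb–Liniger gas. In every Bethe state, at any particle number, length and coupling, their generating functions are given by a one-parameter deformation of the Gaudin determinant. The result separates the purely bosonic channel from the boson–fermion channel. It is proved from the wave functions, without conjectured form factors. We obtain the thermodynamic limit for general root distributions. We also show that the generating functions have only real zeros, which gives state-independent bounds such as $g_3\le\frac32g_2^2$.

---

The probability of finding $K$ atoms at one point sets the rate of $K$-body inelastic processes in a one-dimensional (1D) gas. For the Lieb–Liniger (LL) Bose gas [1], the ground-state value for $K=3$ was found in Ref. [2]. Kormos, Chou and Imambekov [3] extended it to general excited states in the thermodynamic limit by resumming conjectured form factors. Pozsgay [4] then gave $K$-fold integrals for all $K$ and factorized them for $K\le4$. Bastianello, Piroli and Calabrese [5] reduced every $K$ to linear integral equations, starting from a sinh-Gordon formula conjectured by Negro and Smirnov [6].

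Much less is known for several species, where the Bethe ansatz is nested. For the Bose–Fermi mixture [7,8], the total two-body contact follows from thermodynamics [9]. Determinant formulas exist for norms and one-body form factors in models with the same $\mathfrak{gl}(2|1)$ symmetry [10]. Other mean values in nested models have been written as infinite series [11], and recent factorization results [12] concern spin chains. We know of no published closed formula for general $K$ in a multicomponent gas at finite coupling.

Here we give such a formula for the Bose–Fermi mixture. It holds at finite size and covers every $K$ and both collision channels. The result of Ref. [5] is its thermodynamic limit at zero fermion density.

*The model.—* Let $\psi$ be a Bose field, $\chi$ a Fermi field, and $\hat n=\psi^\dagger\psi+\chi^\dagger\chi$. In units $\hbar=2m=1$,

$$H=\int_0^L dx\,\big(\partial\psi^\dagger\partial\psi+\partial\chi^\dagger\partial\chi+c:\!\hat n^2\!:\big),\qquad c>0. \tag{1}$$

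Put $\eta=c/2$. A Bethe state $|\Psi\rangle$ of $N\ge1$ particles, $M$ of them bosons, is labelled by distinct $k_1,\dots,k_N$ and distinct $\Lambda_1,\dots,\Lambda_M$ with

$$e^{ik_jL}=\prod_{m}\frac{k_j-\Lambda_m+i\eta}{k_j-\Lambda_m-i\eta},\qquad \prod_j\frac{k_j-\Lambda_m+i\eta}{k_j-\Lambda_m-i\eta}=e^{i\Phi}. \tag{2}$$

We state the results for periodic boundary conditions, $\Phi=0$. All roots are then real [8]. The proofs also use real solutions with a flux, $\psi(L)=e^{i\Phi}\psi(0)$.

At $\Phi=0$ the supercharge $Q=\int\psi^\dagger\chi\,dx$ commutes with $H$. Each $|\Psi\rangle$ therefore has a partner $Q|\Psi\rangle$ with one more boson. The partners of the states with $M=N-1$ are the LL eigenstates. We write $n$ and $n_b$ for the total and boson densities.

*Local correlations.—* Define the normalized expectation values

$$O_K=\langle\psi^{\dagger K}\psi^K\rangle,\qquad C_K=\langle:\!\hat n^K\!:\rangle=O_K+K\langle\psi^{\dagger K-1}\chi^\dagger\chi\,\psi^{K-1}\rangle .$$

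Since $\chi^2=0$, these exhaust the local correlations without derivatives. Their generating polynomials are

$$W(X)=\sum_{K\ge0}\frac{O_K\,X^K}{(K!)^2},\qquad T(X)=\sum_{K\ge1}\frac{C_K\,X^{K-1}}{K!\,(K-1)!}. \tag{3}$$

Introduce the kernels

$$p_w(y)=\frac{w}{\eta+iy}+\frac{w^{-1}}{\eta-iy},\qquad p(y)=p_1(y)=\frac{c}{y^2+\eta^2}, \tag{4}$$

and the $(N+M)\times(N+M)$ matrix

$$G(w)=\begin{pmatrix}d_j\,\delta_{jl}&-p_w(k_j-\Lambda_{m'})\\-p_w(\Lambda_m-k_l)&d'_m\,\delta_{mm'}\end{pmatrix}. \tag{5}$$

Here $d_j=L+\sum_mp(k_j-\Lambda_m)$ and $d'_m=\sum_jp(k_j-\Lambda_m)$. The matrix $G_0=G(1)$ is the Gaudin matrix of Eq. (2). It is positive definite, because its quadratic form is $L\sum x_j^2+\sum p(k_j-\Lambda_m)(x_j-y_m)^2$. Let $\mathbf 1_k$ and $\mathbf 1_\Lambda$ be the indicator vectors of the two blocks.

**Theorem 1.** *Let $cX=-(w-w^{-1})^2$. In every Bethe state $|\Psi\rangle$,*

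$$W(X)=\frac{\det G(w)}{\det G(1)}, \tag{6}$$

$$T(X)=W(X)\;\mathbf 1_k^{T}\,G(w)^{-1}\,\mathbf 1_k . \tag{7}$$

*In the partner state $Q|\Psi\rangle$, $T$ is unchanged and $W$ is replaced by $W+XT/N$.*

All orders thus come from a single matrix whose size does not depend on $K$. For example, let $\mathbf k$, $\mathbf k^2$ and $\boldsymbol\Lambda$ have entries $k_j$, $k_j^2$ and $\Lambda_m$ in their own block and zeros in the other. The two-body terms are

$$C_2=\frac2c\Big(\frac1L\sum k_j^2-\mathbf k^TG_0^{-1}\mathbf k\Big), \tag{8}$$

$$O_2=n_b^2+\frac{cn_b}4-n\,\mathbf 1_\Lambda^TG_0^{-1}\mathbf 1_\Lambda+\frac1c\Big(\frac1L\sum\Lambda_m^2-2\boldsymbol\Lambda^TG_0^{-1}\mathbf k+\mathbf 1_\Lambda^TG_0^{-1}\mathbf k^2\Big). \tag{9}$$

Equation (8) agrees with the Hellmann–Feynman theorem. That theorem does not give Eq. (9), since varying the boson–boson coupling alone breaks integrability.

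*Thermodynamic limit.—* Take Bethe states with $L\to\infty$. Assume that $L^{-1}\sum\delta_{k_j}\to\rho(k)dk$ and $L^{-1}\sum\delta_{\Lambda_m}\to\sigma(\Lambda)d\Lambda$ when tested against bounded continuous functions, and that $\int\rho>0$. Let $P_w$ denote convolution with $p_w/2\pi$. The filling fractions are

$$f=\frac{\rho}{1/2\pi+P_1\sigma},\qquad f_b=\frac{\sigma}{P_1\rho}.$$

**Theorem 2.** *The functions $W$ and $T$ converge locally uniformly in $X$, so every $O_K$ and $C_K$ converges. The limit of $W$ is a ratio of Fredholm determinants,*

$$W=\frac{\det(1-\sqrt f\,P_wf_bP_w\sqrt f)}{\det(1-\sqrt f\,P_1f_bP_1\sqrt f)}. \tag{10}$$

*Wherever $W\ne0$, the limit of $T$ is*

$$T=W\int\frac{dk}{2\pi}\,f(k)h_w(k),\qquad h_w=1+P_wf_bP_wf\,h_w. \tag{11}$$

For the pure Bose gas all finite $\Lambda$ roots are occupied, so $f_b=1$. By residues, $P_w^2$ is convolution with $\varphi_w/2\pi$, where

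$$\varphi_w(y)=\frac{w^2}{c+iy}+\frac{w^{-2}}{c-iy}.$$

This is the non-relativistic form of the deformed kernel of Refs. [5,6]. In this case $T=W'$, so Eq. (11) gives $d\log W/dX$. Splitting $h_w$ into parts even and odd under $w\to1/w$ and expanding in $X$ reproduces the hierarchy of Ref. [5].

*Bounds for highly excited states.—* Let $g_K=O_K/n_b^K$ and $g_K^{\rm tot}=C_K/n^K$.

**Theorem 3.** *In every Bethe state and every partner state, all zeros of $W$ and $T$ are real and negative. Consequently, if $n_b>0$, then for $K\ge1$*

$$g_{K-1}\,g_{K+1}\le\Big(1+\frac1K\Big)g_K^2,\qquad g_K\le K!\,\Big(\frac{g_2}2\Big)^{K-1}\le K!, \tag{12}$$

$$3g_2(g_2-1)\le g_3\le 9g_2-12+12\Big(1-\frac{g_2}2\Big)^{3/2}. \tag{13}$$

*The first inequality in (12) also holds for $g_K^{\rm tot}$ when $K\ge2$.*

These bounds pass to the limit in Theorem 2. The two-body correlation of a state therefore limits its three-body loss rate, whatever its energy or coupling.

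As a check, consider the two-step Bose gas state of Ref. [3]. When the steps move far apart, $\varphi_w$ vanishes between them and Eq. (10) factorizes as $W\to W_{1/2}^2$. Here $W_{1/2}$ belongs to the ground state of density $n/2$. With $\gamma=c/n$, the coefficients of $X^2$ and $X^3$ give

$$g_2^{\rm ex}=1+\tfrac12g_2(2\gamma),\qquad g_3^{\rm ex}=\tfrac14\big[g_3(2\gamma)+9g_2(2\gamma)\big],$$

as found in Ref. [3].

*Derivation of Eq. (6).—* We write the wave function as a matrix product, in the spirit of Ref. [13]. We then fix the matrix elements of $e^{a\psi^\dagger}e^{b\psi}$ by their poles and clustering, as is done for exponential fields in the form factor bootstrap [14]. Related determinants for $\mathfrak{gl}(2)$ chains with two different twists appear in Ref. [15].

Put $u_j=ik_j$ and $v_m=i\Lambda_m$, and define

$$r(x)=\frac1{x+\eta},\qquad S(x)=\frac{x-\eta}{x+\eta}=1-c\,r(x)=\frac1{S(-x)} .$$

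The bra has independent variables $\bar u,\bar v$. Attach a Grassmann generator $\theta$ to each variable. For monomials on sets $A$ and $B$ of variables, define the associative product

$$\theta_A*\theta_B=\prod_{u\in A,\,v\in B}S(u-v)\prod_{\bar u\in A,\,\bar v\in B}S(\bar u-\bar v)\;\theta_A\theta_B .$$

Write $[\,\cdot\,]$ for the component containing all generators, and set

$$\xi_f(x)=\sum_ue^{ux}\theta_u,\qquad \xi_b(x)=\sum_{u,v}e^{ux}\,r(u-v)\,\theta_v\theta_u .$$

The elements $\bar\xi_f,\bar\xi_b$ are defined in the same way from the bra variables.

The amplitude for species $s_1,\dots,s_N$ at $x_1<\dots<x_N$ is the coefficient of $[\xi_{s_1}(x_1)*\dots*\xi_{s_N}(x_N)]$, taken over the ket variables (Sec. I of the Supplement). Equations (2) read $e^{uL}=\prod_vS(u-v)$ and $\prod_uS(u-v)=e^{i\Phi}$. For complementary sets $A,B$ of ket variables they give

$$e^{L\sum_{u\in B}u}\;\theta_A*\theta_B=(-1)^{|A||B|}\,e^{i\Phi M_B}\;\theta_B*\theta_A, \tag{14}$$

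where $M_B$ counts the $v$'s in $B$.

Let $\Omega=\bar\xi_f\xi_f+\bar\xi_b\xi_b$. With exponentials taken in the $*$ product, define

$$V=e^{a\bar\xi_b(0)}*e^{b\xi_b(0)},\qquad U=\sum_{\ell\ge0}\int_{0<x_1<\dots<x_\ell<L}\Omega(x_1)*\dots*\Omega(x_\ell).$$

Choose $\bar u_j=-u_j-i\epsilon$ and $\bar v_m=-v_m-i\epsilon$, with $\epsilon\neq0$ small and real. The bra amplitude is then $e^{-i\epsilon\sum x_j}\Psi^*$. Since $\psi(0)^K$ acts by placing $K$ bosons at the origin,

$$\text{coefficient of }[V*U]\;\xrightarrow{\ \epsilon\to0\ }\;\pm\sum_K\frac{(ab)^K}{(K!)^2}\langle\Psi|\psi^{\dagger K}\psi^K|\Psi\rangle . \tag{15}$$

The sign depends only on $N$ and $M$.

Let $Z_+(x)$ and $Z_-(x)$ be the analogues of $U$ on $(x,\infty)$ and $(-\infty,x)$, continued analytically in the variables. Section II shows that $U=Z_+(0)*Z_-(L)$ and that both factors are regular at our values of the variables. Between the two factors we insert $J*J^{-1}$, where

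$$J=\exp\sum_{v,\bar v}\frac{\theta_{\bar v}\theta_v}{c\,(v+\bar v)} .$$

Now move $J^{-1}*Z_-(L)$ to the left using Eq. (14) and its bra version. Each monomial in this block has as many $u$'s as $\bar u$'s, and as many $v$'s as $\bar v$'s. The signs and fluxes therefore cancel, and each pair $u,\bar u$ leaves a factor $t=e^{-i\epsilon L}$. Hence

$$[V*U]=F\equiv\big[J^{-1}*Z_-^{t}*V*Z_+*J\big], \tag{16}$$

where $Z_\pm=Z_\pm(0)$ and the superscript $t$ means $\theta_u\to t\theta_u$. The following identity is proved in Sec. III.

**Proposition.** *Let $\alpha_+\beta_+=\alpha_-\beta_-=1/c$, and set $a=\alpha_++\alpha_-$ and $b=\beta_++t\beta_-$. Put*

$$\mu(v)=\prod_uS(u-v)\prod_{\bar u}S(\bar u+v),\qquad \nu(\bar u)=\frac{\prod_{\bar v}S(\bar u-\bar v)}{\prod_vS(\bar u+v)} .$$

*Let $\mathcal M$ be the matrix with rows labelled by $(\bar u;v)$, columns labelled by $(u;\bar v)$, and entries*

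$$\mathcal M=\begin{pmatrix}\dfrac{t\nu(\bar u)-1}{u+\bar u}&-\dfrac{\alpha_+}{\bar u-\bar v+\eta}-\dfrac{\alpha_-\,\nu(\bar u)}{\bar u-\bar v-\eta}\\[3mm]\dfrac{t\beta_-}{u-v+\eta}+\dfrac{\beta_+\,\mu(v)}{u-v-\eta}&\dfrac{1-\mu(v)}{c\,(v+\bar v)}\end{pmatrix}. \tag{17}$$

*Then $F=D\equiv\big[\exp\sum_{y,y'}\mathcal M_{yy'}\theta_y\theta_{y'}\big]$, with the ordinary Grassmann exponential. This holds as an identity of rational functions for any numbers of variables. No Bethe equations are assumed.*

The coefficient of $D$ is $\pm\det\mathcal M$. For our choice of bra,

$$t\nu(\bar u_j)=1-i\epsilon\,d_j+O(\epsilon^2),\qquad \mu(v_m)=1+i\epsilon\,d'_m+O(\epsilon^2).$$

Because the roots are distinct, the diagonal blocks of $\mathcal M$ tend to $d_j\delta_{jl}$ and $d'_m\delta_{mm'}/c$. Choose

$$\alpha_-=-\beta_+=\frac{w}{\sqrt c},\qquad \beta_-=-\alpha_+=\frac1{w\sqrt c}.$$

Then $ab\to X$, and the other two blocks tend to $p_w(k_j-\Lambda_{m'})/\sqrt c$ and $p_w(\Lambda_m-k_l)/\sqrt c$. Thus $\det\mathcal M\to c^{-M}\det G(w)$. At $w=1$, Eq. (15) gives $\langle\Psi|\Psi\rangle=c^{-M}\det G_0>0$. Dividing by this norm proves Eq. (6), for any real flux $\Phi$.

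To conclude, one deformed Gaudin matrix determines all derivative-free local correlations of the Bose–Fermi mixture, at finite size and in the thermodynamic limit. The proof uses the absence of direct scattering between the $\Lambda$ roots. It does not cover gases with two bosonic species.

---

# Supplementary Material

## I. Bethe wave functions

In the ordered sector our amplitudes solve the free Schrödinger equation with energy $\sum k_j^2$. At $x_1=x_2$, and likewise for each neighbouring pair, Hamiltonian (1) requires

$$\Psi_{ff}=0,\qquad\Psi_{bf}=\Psi_{fb},$$

$$(\partial_2-\partial_1-c)(\Psi_{bf}+\Psi_{fb})=0,\qquad(\partial_2-\partial_1-c)\Psi_{bb}=0. \tag{S1}$$

It suffices to check these four conditions for a product of two $\xi$'s. The first is $\xi_f(x)*\xi_f(x)=0$. For the third,

$$\xi_b(x_1)*\xi_f(x_2)+\xi_f(x_1)*\xi_b(x_2)=\sum_{u,u',v}e^{ux_1+u'x_2}\,r(u-v)\,r(u'-v)\,(u'-u+c)\,\theta_v\theta_u\theta_{u'} .$$

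Applying $\partial_2-\partial_1-c$ at $x_1=x_2$ makes the coefficient symmetric in $u,u'$, so the sum vanishes.

Let $\Theta=c^{-1}\sum_v\theta_v$. Since $1-S=cr$ and $\Theta*\Theta=0$,

$$\Theta*\xi_f+\xi_f*\Theta=\xi_b,\qquad\Theta*\xi_b-\xi_b*\Theta=0. \tag{S2}$$

The graded commutator with $\Theta$ turns the first condition into the second, and the third into the fourth. So (S1) holds for arbitrary values of the variables.

Finally, Eq. (14) moves $\xi_f(L)$ from the right end of the product to $\xi_f(0)$ at the left end, with the fermionic sign $(-1)^{N-M-1}$. It moves $\xi_b(L)$ with the factor $e^{i\Phi}$. These are the required boundary conditions.

## II. Half-line integrals

A term $e^{\sum\lambda_ix_i}$ of the integrand contributes

$$\prod_{i=1}^\ell\frac{-1}{\lambda_i+\dots+\lambda_\ell}\ \text{ to }Z_+,\qquad\prod_{i=1}^\ell\frac1{\lambda_1+\dots+\lambda_i}\ \text{ to }Z_- . \tag{S3}$$

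Each $\lambda_i$ has the form $u+\bar u$. In $Z_\pm(x)$ the term carries the extra factor $e^{x\sum\lambda_i}$.

We have $\partial_xZ_+=-\Omega*Z_+$ and $\partial_xZ_-=Z_-*\Omega$. Thus $Z_-(x)*Z_+(x)$ is constant. Each nonempty monomial in it is proportional to a generically nonconstant exponential, so the product equals $1$. The algebra is finite dimensional, so $Z_+*Z_-=1$ as well. Both $U$ and $Z_+(0)*Z_-(L)$ solve $\partial_LU=U*\Omega(L)$ with initial value $1$, and hence they coincide.

**Lemma.** *The components of $Z_\pm$ have at most simple poles, located on $u+\bar u=0$, $u-v+\eta=0$ and $\bar u-\bar v+\eta=0$.*

*Proof.* Up to sign, an $\ell$-particle component of $Z_+$ is

$$I=\int_{0<x_1<\dots<x_\ell}\ \sum_s\bar\Psi_s\Psi_s ,$$

which converges when all $u$ and $\bar u$ have negative real part. The claim is explicit for $\ell=1$.

For $\ell\ge2$, the divergence theorem writes $(\sum u+\sum\bar u)I$ as a boundary term at $x_1=0$. Green's identity does the same for $(\sum u^2-\sum\bar u^2)I$, because the terms at $x_j=x_{j+1}$ cancel by (S1).

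Both boundary terms are $*$ products of a one-particle factor with $(\ell-1)$-particle components of $Z_+$. In each of their terms, a given pair $(u,v)$ lies in one factor or is split between the two, so it contributes at most a simple pole. The same holds for $(\bar u,\bar v)$. By induction the boundary terms have only the stated poles.

For $\ell\ge2$ the polynomials $\sum u+\sum\bar u$ and $\sum u^2-\sum\bar u^2$ are coprime, so $I$ has only these poles too. The argument for $Z_-$ is the same, with the boundary at $x_\ell=0$. ∎

## III. Proof of the Proposition

In this section $N,M,\bar N,\bar M$ are the numbers of variables $u,v,\bar u,\bar v$. Both $F$ and $D$ vanish unless $N-M=\bar N-\bar M$, which we assume. A prime denotes the same object with the two displayed variables deleted. We show that $Y=F$ and $Y=D$ both have the following properties.

**(i)** The coefficient of $Y$ is rational and antisymmetric in each family of variables. It tends to zero when any one variable tends to infinity. Its poles are simple and lie on the hyperplanes of the Lemma or on $v+\bar v=0$.

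**(ii)** As $u+\bar u\to0$,

$$(u+\bar u)\,Y\to\Big(t\prod_vS(u-v)\prod_{\bar v}S(\bar u-\bar v)-1\Big)\theta_{\bar u}\theta_u\,Y'.$$

**(iii)** As $v+\bar v\to0$,

$$c\,(v+\bar v)\,Y\to\Big(\prod_uS(u-v)\prod_{\bar u}S(\bar u-\bar v)-1\Big)\theta_{\bar v}\theta_v\,Y'.$$

**(iv)** As $u,v\to\infty$ with $u-v$ fixed, $Y\to b\,r(u-v)\,\theta_v\theta_u\,Y'$. The same holds for $\bar u,\bar v$, with $a$ in place of $b$.

### The form factor $F$

**(i)** Antisymmetry holds because the construction is invariant under relabelling the variables together with their generators. The poles come from the Lemma, from $V$, from $J$, and from the factors $S$ in the $*$ product. A given pair of variables lies either inside one block of Eq. (16) or in two different blocks, so the poles are simple.

In every term, each $u$ occurs in a factor $r$ or in a denominator of (S3). Each $v$ occurs in a factor $r$ or in $1/(v+\bar v)$. The same is true of the bra variables, and $S$ is bounded at infinity. This gives the decay.

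**(ii)** At a generic point of $u+\bar u=0$, a term (S3) is singular only if this pair is the last particle of $Z_+$ or the first of $Z_-$. The respective residues are $-Z_+'*\omega$ and $\omega*Z_-'$, where

$$\omega=\theta_{\bar u}\theta_u\Big(1-\sum_{v,\bar v}r(u-v)\,r(\bar u-\bar v)\,\theta_{\bar v}\theta_v\Big)$$

is the part of $\Omega$ containing the pair. The bilinear form in the bracket has rank one, so it squares to zero and the bracket is an exponential. For $\bar u=-u$,

$$\frac{S(u-v)S(\bar u-\bar v)}{c\,(v+\bar v)}-r(u-v)\,r(\bar u-\bar v)=\frac1{c\,(v+\bar v)} .$$

Therefore $\omega*J=J*\theta_{\bar u}\theta_u$, and equivalently $J^{-1}*\omega=\theta_{\bar u}\theta_u*J^{-1}$. The residue of $F$ is then $t\,\theta_{\bar u}\theta_u*F'-F'*\theta_{\bar u}\theta_u$, which is (ii).

**(iii)** Only $J$ and $J^{-1}$ have this pole. They give $F'*\theta_{\bar v}\theta_v-\theta_{\bar v}\theta_v*F'$, which is (iii).

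**(iv)** A term survives only if $u$ lies in $V$ and is paired with $v$. All factors $S$ linking this pair to other variables tend to $1$. Extracting the pair from $e^{b\xi_b(0)}$ gives (iv). The bra is treated identically.

### The determinant $D$

**(i)** Antisymmetry follows as before. When one variable tends to infinity, its row or column tends to zero and the other entries stay bounded.

The apparent poles at $u-v=\eta$ and $\bar u-\bar v=\eta$ are cancelled by zeros of $\mu$ and $\nu$. Each allowed pole is simple and affects only one row. It remains to exclude poles at $\bar u+v=\mp\eta$.

- At $\bar u+v=-\eta$, $\mu(v)$ has a simple pole and $\nu(\bar u)=0$. The coefficient of $\mu(v)$ in row $v$ is
$$\Big(\frac{\beta_+}{u+\bar u}\,;\ \frac1{c(\bar u-\bar v+\eta)}\Big).$$
Since $\alpha_+\beta_+=1/c$, this is $-\beta_+$ times row $\bar u$. The residue of the determinant vanishes.

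- At $\bar u+v=\eta$, $\nu(\bar u)$ has a simple pole and $\mu(v)=0$. The coefficient of $\nu(\bar u)$ in row $\bar u$ is
$$\Big(\frac t{u+\bar u}\,;\ \frac{\alpha_-}{\eta-\bar u+\bar v}\Big).$$
Since $\alpha_-\beta_-=1/c$, row $v$ is $\beta_-$ times this vector. The residue again vanishes.

**(ii)** Only the entry $(\bar u,u)$ is singular. At $\bar u=-u$ its numerator $t\nu(\bar u)-1$ is the required factor. In each $\mu(v)$ the product $S(u-v)S(\bar u+v)$ becomes $1$. The remaining entries are therefore those of the smaller matrix.

**(iii)** Only the entry $(v,\bar v)$ is singular. At $\bar v=-v$, the quantity $\mu(v)-1$ is the required factor. The pair $v,\bar v$ drops out of each $\nu(\bar u)$.

**(iv)** In this limit $\mu(v)\to S(u-v)$. The entry $(v,u)$ thus tends to $(t\beta_-+\beta_+)\,r(u-v)=b\,r(u-v)$. The rest of its row and column tends to zero, and the other entries tend to those of the smaller matrix. For the bra, $\nu(\bar u)\to S(\bar u-\bar v)$, and the coefficient of $\theta_{\bar v}\theta_{\bar u}$ tends to $a\,r(\bar u-\bar v)$.

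### Uniqueness

We use induction on the number of variables. With no variables, $F=D=1$.

By (ii), (iii) and the induction hypothesis, $F-D$ has no pole at $u+\bar u=0$ or $v+\bar v=0$. By (i), its coefficient has the form

$$\frac{\Delta(u)\Delta(v)}{\prod(u-v+\eta)}\;\frac{\Delta(\bar u)\Delta(\bar v)}{\prod(\bar u-\bar v+\eta)}\;R, \tag{S4}$$

where $\Delta$ is the Vandermonde product and $R$ is a polynomial.

The decay in (i) bounds the degree of $R$ by $M-N$ in each $u$, and by $N-M$ in each $v$. The same bounds hold for the bra variables. If $N\ne M$, this forces $R=0$.

If $N=M$, then $\bar N=\bar M$ and $R$ is a constant. Take the limit (iv), in the ket if $N\ge1$ and in the bra otherwise. Expression (S4) tends to $R$ times a nonzero function, whereas $F-D$ tends to zero by induction. Hence $R=0$. ∎

## IV. Supersymmetry and Eq. (7)

Let $\Phi=0$ and normalize $|\Psi\rangle$. We compute the polynomial $W_Q$ of the partner state in two ways.

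**From the algebra of $Q$.** By (S2), each amplitude of $Q^\dagger|\Psi\rangle$ is the top component of a graded commutator with $\Theta$. It vanishes by Eq. (14). Since $\{Q,Q^\dagger\}$ is the total particle number, $\|Q\Psi\|^2=N$.

The wave functions are continuous, so fields at a point may be applied to them. The canonical relations give

$$\psi^KQ\Psi=Q\psi^K\Psi+K\psi^{K-1}\chi\Psi,\qquad Q^\dagger\psi^K\Psi=0,\qquad Q^\dagger\psi^{K-1}\chi\Psi=\psi^K\Psi .$$

Therefore

$$\|\psi^KQ\Psi\|^2=(N-K)O_K+2KO_K+K^2\|\psi^{K-1}\chi\Psi\|^2=NO_K+KC_K .$$

This says $W_Q=W+XT/N$. Also $[Q,\hat n]=0$, so both states have the same $T$.

**From Eq. (6).** Add a root $\Lambda_0=1/s$. The new factors in Eq. (2) are analytic in $s$ and equal $1$ at $s=0$. Use the equation for $\Lambda_0$ to define $\Phi(k,s)$, with $\Phi(k,0)=0$.

At $s=0$ the other $N+M$ equations, in logarithmic form, have Jacobian $G_0$. The implicit function theorem gives real solutions for small real $s$ that tend to the original roots.

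As $s\to0$ we have $-v_0\,r(u-v_0)\to1$ and $S(u-v_0)\to1$. The part of $-v_0\xi_b$ containing $\theta_{v_0}$ thus tends to $\theta_{v_0}\xi_f$. Up to sign, the rescaled wave function converges uniformly to that of $Q|\Psi\rangle$.

In the enlarged matrix (5),

$$d_0'=Ncs^2+O(s^3),\qquad p_w(k_j-\Lambda_0)\,p_w(\Lambda_0-k_l)=-cXs^2+O(s^3).$$

Eliminating the new row and column in Eq. (6) and letting $s\to0$ gives

$$W_Q=\frac{\det\big(G(w)+\frac XN\mathbf 1_k\mathbf 1_k^T\big)}{\det G_0}=W\Big(1+\frac XN\,\mathbf 1_k^TG(w)^{-1}\mathbf 1_k\Big). \tag{S5}$$

Comparing the two expressions proves Eq. (7) and completes the proof of Theorem 1.

## V. Thermodynamic limit

Let $B_w$ be the $N\times M$ matrix with entries $p_w(k_j-\Lambda_m)/\sqrt{d_jd'_m}$. Then

$$W=\frac{\det(1-B_wB_{1/w}^T)}{\det(1-B_1B_1^T)} .$$

**Tails.** We have $|p_w|^2\le\kappa\,p$, with $\kappa=(|w|+|w|^{-1})^2/c$. Since $d_j\ge L$, each column of $B_w$ has squared norm at most $\kappa/L$. So $B_w$ is bounded in Hilbert–Schmidt norm. The columns with $|\Lambda_m|>A$ contribute uniformly little when $A$ is large.

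For $|\Lambda_m|\le A$, the ratio $d'_m/L$ is bounded below by a positive constant. In those columns, the rows with $|k_j|>A'$ therefore contribute uniformly little when $A'$ is large. The same estimates hold for the limiting kernel. By the trace-norm inequality [16]

$$|\det(1+Y)-\det(1+Y')|\le\|Y-Y'\|_1\,e^{1+\|Y\|_1+\|Y'\|_1},$$

both cutoffs change the determinants by uniformly small amounts.

**Convergence.** On compact sets, $d_j/L$ and $d'_m/L$ converge uniformly to $1+2\pi P_1\sigma$ and $2\pi P_1\rho$. With the cutoffs in place, each term of the Fredholm series converges, because the root distributions do. The $\ell$th term is bounded by $(\kappa M/L)^\ell/\ell!$. The numerator and denominator therefore tend to those of Eq. (10).

**Denominator.** The Cauchy–Schwarz inequality gives

$$\|B_1\|^2\le\max_j\Big(1-\frac L{d_j}\Big)\le\frac{4M}{cL+4M}.$$

This stays away from $1$. Together with the Hilbert–Schmidt bound, it keeps the denominator away from zero.

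**The function $T$.** By Eq. (7),

$$T\det G_0=\det\big(G(w)+\mathbf 1_k\mathbf 1_k^T\big)-\det G(w).$$

The first determinant is obtained by appending the columns $\pm d_j^{-1/2}$ to $B_w$ and $B_{1/w}$. Their squared entries are at most $1/L$, so the same argument applies. The formula for a rank-one perturbation of a determinant then gives Eq. (11).

All bounds are locally uniform in $w\ne0$. Vitali's theorem gives locally uniform convergence in $X$. Partner states have the same limits, since $XT/N\to0$. This proves Theorem 2.

## VI. Zeros of the generating functions

Put $z=w^2$, and let $e_m$ be the vector with entries $1/(\eta+i(k_j-\Lambda_m))$. Eliminating the $\Lambda$ block of $G(w)$ leaves the $N\times N$ matrix

$$\hat G(z)=A_0-zA_+-z^{-1}A_-,\qquad A_+=\sum_m\frac{e_me_m^\dagger}{d'_m},\qquad A_-=A_+^T .$$

Here $A_0$ is real, symmetric and independent of $z$. Moreover $A_\pm\ge0$, and $\hat G(1)>0$ because $G_0>0$.

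Suppose $\hat G(z)x=0$ with $x\ne0$, and put $a_i=x^\dagger A_ix$. Then

$$a_+z+a_-/z=a_0,\qquad a_\pm\ge0,\qquad a_0>a_++a_- .$$

Every solution $z$ is real, positive and different from $1$. Thus $cX=2-z-1/z<0$, which proves the claim for $W$.

By (S5), passing to $W_Q$ adds $\mathbf 1\mathbf 1^T/(cN)$ to each $A_\pm$ and leaves $\hat G(1)$ unchanged, where $\mathbf 1=(1,\dots,1)^T$. By Eq. (7), $T$ is proportional to the determinant of $\hat G(z)$ compressed to the subspace orthogonal to $\mathbf 1$. Both operations preserve the hermiticity and positivity just used, so the claim holds for $W_Q$ and $T$.

We may now write $W=\prod_i(1+n_b\zeta_iX)$, with $\zeta_i>0$ and $\sum\zeta_i=1$. Then $g_K=(K!)^2\mathsf e_K(\zeta)$, where $\mathsf e_K$ is the elementary symmetric polynomial. Newton's inequalities imply that $K!\,\mathsf e_K=g_K/K!$ is log-concave. Together with $g_0=g_1=1$, this gives (12). Applied to $T/n$, the same argument shows that $g_K^{\rm tot}/K!$ is log-concave for $K\ge1$.

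Finally, let $s_\ell=\sum\zeta_i^\ell$. Then $g_2=2(1-s_2)$ and $g_3=6(1-3s_2+2s_3)$. The inequalities $s_2^2\le s_3\le s_2^{3/2}$ give (13). This proves Theorem 3.

## VII. Two-body correlations

Let $\mathsf x=\mathrm{diag}(k,\Lambda)$, $\mathsf E=\mathbf 1_k\mathbf 1_\Lambda^T+\mathbf 1_\Lambda\mathbf 1_k^T$ and $\mathbf 1=\mathbf 1_k+\mathbf 1_\Lambda$. Equation (4) gives

$$\eta\,w\,\partial_wG=-(w-w^{-1})\,\mathsf E-i[\mathsf x,G].$$

The commutator drops out of $\mathrm{Tr}\,G^{-1}\partial_wG$, so

$$\frac{d\log W}{dX}=\frac{\mathrm{Tr}\,G(w)^{-1}\mathsf E}{w+w^{-1}} . \tag{S6}$$

Put $w=e^{i\delta}$, so that $X=4\delta^2/c+O(\delta^4)$. Let $-\mathsf P$ be the off-diagonal part of $G_0$. Then

$$G=G_0+\frac\delta\eta[\mathsf x,G_0]+\frac{\delta^2}2\mathsf P+O(\delta^3),$$

$$G_0\mathbf 1=L\mathbf 1_k,\qquad[\mathsf x,[\mathsf x,G_0]]=\eta^2\mathsf P-c\,\mathsf E .$$

Solving order by order gives

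$$G^{-1}\mathbf 1_k=\frac{\mathbf 1}L+\frac\delta\eta\Big(\frac{\mathsf x\mathbf 1}L-G_0^{-1}\mathbf k\Big)+\frac{\delta^2}{2\eta^2}\Big(G_0^{-1}\mathbf k^2-2\mathsf xG_0^{-1}\mathbf k+\frac{\mathsf x^2\mathbf 1}L-\frac cLG_0^{-1}\mathsf E\mathbf 1\Big)+O(\delta^3).$$

Substituting this in Eq. (7) gives Eq. (8). Substituting it in (S6), and using $G(w)^T=G(1/w)$, gives Eq. (9).

For an independent check of Eq. (8), let $E=\sum k_j^2$. Dimensional analysis gives $c\,\partial_cE=2E+L\,\partial_LE$, and Eq. (2) gives $\partial_LE=-2\mathbf k^TG_0^{-1}\mathbf k$. Hence $L^{-1}\partial_cE$ equals the right side of Eq. (8), as the Hellmann–Feynman theorem requires.
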